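\documentclass[10pt,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\begin{document}

\def\nn{\nonumber}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sgn}{\mathop{\mathrm{sgn}}}
\newcommand{\cS}{\mathcal{S}}

\title{The entanglement of a holographic EPR pair in arbitrary motion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We compute the entanglement entropy of a color singlet quark anti-quark pair on arbitrary trajectories in strongly coupled maximally supersymmetric Yang-Mills theory. At order $\sqrt{\lambda}$, the entropy of any ball or half-space is a sum of integrals along curves on the dual string. Until the waves emitted by the two quarks collide, it reduces to explicit local integrals along their worldlines. The horizon entropy $\sqrt{\lambda}/3$ of the worldsheet wormhole turns out to be the entropy of every causal diamond that begins on the quark's worldline, however the quark moves. For other cuts it is neither an upper nor a lower bound, even when the two quarks are never in causal contact.
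\end{abstract}

\maketitle

{\bf Introduction:} The members of an Einstein-Podolsky-Rosen (EPR) pair stay correlated when no signal can pass between them. The two sides of an Einstein-Rosen (ER) bridge stay connected under the same circumstances. Maldacena and Susskind proposed that these are one phenomenon~\cite{MS}.

Jensen and Karch~\cite{JK} (JK) found an example in maximally supersymmetric Yang-Mills theory (SYM) at large $N$ and large 't Hooft coupling $\lambda$. A uniformly accelerated quark anti-quark ($q$-$\bar q$) pair is dual to a string~\cite{Xiao} whose worldsheet contains an ER bridge. The entropy of its horizon, $\sqrt{\lambda}/3$, equals the entanglement entropy (EE) that the pair adds across the midplane at the moment of closest approach.

This state is the one created by the Schwinger effect~\cite{Sonner}. Its midplane EE is now known at any coupling~\cite{LM} and in backreacted geometries~\cite{GG}, and its R\'enyi entropies have been studied~\cite{Grieninger}. All of these calculations use a symmetry that makes the reduced state thermal~\cite{CHM,JO}. The work closest to ours is by Argando\~na and G\"uijosa~\cite{AG}, who gave up this symmetry by shifting the plane toward one quark, still at closest approach and for uniform acceleration.

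The wormhole needs no such symmetry. Chernicoff, G\"uijosa and Pedraza found it for very general radiating trajectories, and asked what the EE is in those cases~\cite{CGP}. There are estimates of a worldsheet entropy for pulsed pair creation~\cite{GKZ}, and the EE can be written formally as a double integral of the graviton propagator~\cite{CK}. To our knowledge it has not been evaluated for general motion.

In this Letter we evaluate it for every ball and every motion of the pair. We first reduce the EE to integrals along curves on the worldsheet, Eq.~\eqref{general}. We then obtain a closed form in terms of the trajectory, Eq.~\eqref{worldline}. This determines the time dependence of the EE of the JK pair, extends the equality of horizon entropy and EE to arbitrary motion, and shows where that equality fails.

{\bf The holographic EPR pair:}
We set the AdS$_5$ radius to one, so that the string tension is $T_s=\sqrt{\lambda}/2\pi$. In Poincar\'e coordinates the JK string is
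\be
\label{JKstring}
x^2+z^2=t^2+b^2\,.
\ee
It is part of the static string across global AdS, which describes the ground state of an antipodal $q$-$\bar q$ pair on $\mathbb{S}^3$~\cite{JK}. We allow any solution of the Nambu-Goto equations that agrees with this one at early global times. Later on, its ends may follow arbitrary smooth timelike worldlines. The string sits at a point of $\mathbb{S}^5$.

Let $B$ be a ball; on $\mathbb{S}^3$ a half-space is a special case. We write $S(B)$ for the $O(\sqrt\lambda)$ term in its vacuum-subtracted EE, and assume that neither quark lies on $\partial B$. The holographic prescription~\cite{RT,HRT,CK} gives $S=\delta A/4G$. Here $\delta A$ is the first-order change in the area of the vacuum extremal surface $\Gamma$ caused by the string's gravitational field.

Since $\delta A$ is linear and $SO(6)$ invariant, we may average over $\mathbb{S}^5$. The other singlet fields enter the five-dimensional Einstein equations only quadratically. We are left with
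\be
R_{MN}+4g_{MN}=\kappa\,\cS_{MN}\,,\quad
\cS_{MN}=T_{MN}-\tfrac13 g_{MN}T\,,
\ee
to first order in $\kappa=8\pi G$. We impose the usual boundary conditions. In an orthonormal frame the metric perturbation is $O(z^4)$, and near an endpoint it is no more singular than the scale invariant field of a static string.

Choose embedding coordinates adapted to $B$, with
\begin{gather}
X^2=-\ell^2+\rho^2-UV=-1\,,\nn\\
ds^2=-d\ell^2+d\rho^2-dU dV+\rho^2d\Omega_2^2\,.
\label{coords}
\end{gather}
We also write $\rho=\sinh r$ and $C=\cosh r$. For the half-space $x>0$ at $t=0$ one has $U,V=(t\pm x)/z$. For the unit ball one replaces $x$ by $(1+t^2-\vec x^{\,2}-z^2)/2$.

The surface $\Gamma$ lies at $U=V=0$, $\ell=C$. Its antipodal image $\Gamma'$, at $\ell=-C$, is earlier by $\pi$ in global time and is the extremal surface of a ball $B'$. We call the region $UV>0$ between them a \emph{cell}. Repeating the antipodal map gives a sequence of earlier cells.

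Each cell is bounded by null \emph{horizons} $UV=0$. It also contains null \emph{cones} $UV=1$, or $\ell=\pm\rho$, which are swept out by light rays from $\partial B'$ to $\partial B$ and meet at a caustic $\ell=\rho=0$. On all of these surfaces, let $\epsilon=+1$ if $UV$ decreases as one crosses toward the future, and $\epsilon=-1$ otherwise.

We will show that
\begin{align}
S(B)=\frac{\sqrt\lambda}{2}+\frac{\sqrt\lambda}{4}\int_{\Sigma} dA\;\epsilon\,
\Big\{&\big[\delta(UV)-\delta(UV-1)\big]M\nn\\
&+\tfrac43\,\delta(UV-1)\Big\}\,,
\label{general}
\end{align}
where
\be
M=V^2|\nabla U|^2+U^2|\nabla V|^2
\ee
is computed with the induced metric. The region $\Sigma$ of the worldsheet begins on any sufficiently early light ray from the quark and ends on a Cauchy surface through $\Gamma$. All terms are cut off at a common small $z$, which is then sent to zero.

A timelike worldsheet crosses null surfaces transversally, so the delta functions are well defined away from the caustics. A generic string misses the caustics, and its ends miss $\partial B'$ and its earlier images. The remaining balls are obtained by continuity. The derivation of~\eqref{general} takes up the next two sections.

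{\bf Global perspective:}
We first compute $S(B)-S(B')$ for an arbitrary conserved source. By linearity we may take the source to be smooth and average it over the $\mathbb{S}^2$ in~\eqref{coords}. The metric is then $g_3+\rho^2d\Omega_2^2$, where the background $g_3$ is the half $\rho>0$ of AdS$_3$. Define the Misner-Sharp-like scalar~\cite{MisnerSharp}
\be
\mu=1+\rho^2-|\nabla\rho|^2\,.
\ee
It vanishes in AdS and so is gauge invariant at first order. Regularity at the axis gives $\mu=O(\rho^2)$.

In the background $\nabla\rho$ is tangent to $\Gamma$. To first order the area is therefore $4\pi\int\rho^2d\rho/|\nabla\rho|$, and
\be
\label{area}
\delta A=2\pi\int_\Gamma dr\,\mu\tanh^2 r\,.
\ee

Let $\cS_\theta$ be the orthonormal component of $\cS$ along one direction of the sphere. The Einstein equations become
\begin{gather}
\rho\nabla^2\rho+|\nabla\rho|^2-1-4\rho^2=-\kappa\rho^2\cS_\theta\,,\nn\\
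R_{ij}[g_3]-2\rho^{-1}\nabla_i\nabla_j\rho+4g_{ij}=\kappa\cS_{ij}\,.
\end{gather}
The tensor $e_{ij}=\nabla_i\nabla_j\rho-\rho g_{ij}$ is of first order. The first equation gives $e^i{}_i=\mu/\rho-\kappa\rho\cS_\theta$, and the definition of $\mu$ gives $\nabla_i\mu=-2e_{ij}\nabla^j\rho$. Commuting derivatives and using the second equation,
\be
\nn
\nabla^ie_{ij}=-\mu\rho^{-2}\nabla_j\rho-\kappa\nabla_j(\rho\cS_\theta)+\kappa\cS_{jk}\nabla^k\rho\,.
\ee
The divergence of $\nabla_i\mu$ then yields a wave equation,
\be
\label{wave}
\Big(\nabla^2-\frac{2}{\rho^2}\Big)\mu
=2\kappa\big[\rho^2\cS_\theta+\nabla\rho\cdot\nabla(\rho\cS_\theta)-\cS^{\rho\rho}\big]\,.
\ee
Superscripts such as $\rho$ or $U$ denote contraction with the corresponding gradient.

The homogeneous equation has two elementary solutions,
\be
f_1=\frac{\ell}{C}\tanh^2r\,,\qquad f_2=\frac{\ell}{\rho}\,.
\ee
This follows from $\nabla^2\ell=3\ell$, $\nabla^2\rho=3\rho$, $\nabla\ell\cdot\nabla\rho=\ell\rho$ and $|\nabla\rho|^2=C^2$. In the cell we take
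\be
f=f_1\,\Theta(UV)-f_2\,\Theta(UV-1)\,,
\ee
multiply~\eqref{wave} by $f$, and apply Green's theorem to each term.

In AdS$_3$ the horizons and cones are sections by null hyperplanes, so they have no expansion. Moreover $f_1$ is constant along each horizon generator, and $f_2=\pm1$ on the cones. The flux through each null surface is therefore a total derivative along its generators, and only their ends contribute. Ends on the caustic give nothing because $\mu=O(\rho^2)$.

Terms at the AdS boundary also vanish. Our boundary conditions give $\mu=O(z^2/(z^2+d^2))$ at a distance $d$ from an endpoint. The function $f$ is $O(z^2)$, except on strips of width $O(z^2)$ between a horizon and a cone, where it is bounded. All terms on the cutoff surface are thus $O(z)$.

Two horizon generators end at each point of $\Gamma$, where $f=\tanh^2r$, and two at each point of $\Gamma'$, where $f=-\tanh^2r$. Each contributes $-f\mu$. By~\eqref{area}, the left side of~\eqref{wave} integrates to $-(\delta A-\delta A')/\pi$. On the right side we integrate the derivative by parts and restore the five-dimensional measure. This gives
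\begin{gather}
S(B)-S(B')=\pi\int\!\sqrt{-g}\;E[f]\,,\nn\\
E[f]=f\,\big(2\cS_\theta+\rho^{-2}\cS^{\rho\rho}\big)+\rho^{-1}\cS_\theta\,\nabla\rho\cdot\nabla f\,.
\label{green}
\end{gather}

Conservation of $T$ turns this into a surface integral. Write AdS$_5$ as $dr^2+C^2ds^2_{\mathrm{AdS}_2}+\rho^2d\Omega_2^2$, and let $T_2$ and $T_\Omega$ be the traces of $T$ over AdS$_2$ and $\mathbb{S}^2$. Substitution gives
\begin{align}
E[f_1]&=-\frac{\ell}{C}\,T_2=-T^{MN}\nabla_M\xi_{1N}\,,\\
E[f_2]&=-\frac{\ell}{\rho}\Big(T_2-\frac{T_{rr}-T_\Omega/2}{\rho^2}\Big)=-T^{MN}\nabla_M\xi_{2N}\,,\nn
\end{align}
with the one-forms
\begin{align}
\xi_1&=C^2\,d(\ell/C)\,,\nn\\
\xi_2&=\coth (2r)\,\xi_1+\frac{\ell\,dr}{2C\rho^2}
=\rho\,d\ell-\ell\,d\rho+\frac{d(\ell\rho)}{2\rho^2}\,.
\end{align}
To check the last equality in each $E[f_i]$, note that the Hessian of $\ell/C$ on AdS$_2$ is $\ell/C$ times the metric.

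We integrate by parts once more. The flux at the AdS boundary is again $O(z)$, because $\xi_1-\xi_2=O(z^2)$ and the strips are thin. Put $y=\ell^2-\rho^2=1-UV$, and note that $\epsilon=\sgn\ell$ in this cell and $\nabla\rho\cdot\nabla y=2\rho(y-1)$.

On the horizons $\xi_1=\epsilon\,dy/2$, which leaves $-\frac12\epsilon\,\delta(UV)\,T^{yy}$. On the cones the last term of $E[f]$ also contributes, and the coefficient of $\epsilon\,\delta(UV-1)$ is
\be
\nn
\tfrac12T^{yy}+T^{\ell\ell}-T^{\rho\rho}-2\cS_\theta\,.
\ee
We have $2\cS_\theta=T_\Omega-\frac23T$, and~\eqref{coords} gives $T=-T^{\ell\ell}+T^{\rho\rho}+T_\Omega-T^{UV}$. Hence
\begin{align}
&S(B)-S(B')=\pi\int_{\rm cell}\!\sqrt{-g}\;\epsilon\,\Big\{-\tfrac13\,\delta(UV-1)\,T\nn\\
&\quad+\tfrac12\big[\delta(UV-1)-\delta(UV)\big]\big(V^2T^{UU}+U^2T^{VV}\big)\Big\}.
\label{master}
\end{align}
For the retarded field of a source that is absent at early times, the sum over cells telescopes to $S(B)$.

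The horizon term is the flux of boost energy. It is familiar from the identity that expresses $S$ as boundary modular energy minus bulk boost energy~\cite{Lashkari,JLMS}. To use that identity one must still solve for the boundary stress tensor. In~\eqref{master} only the source appears.

{\bf Arbitrary trajectories:}
Represent the quark's worldline by a null vector $n(\tau)\in\mathbb{R}^{2,4}$ with $\dot n^2=-1$. Mikhailov showed~\cite{Mikhailov} that for any such worldline
\be
\label{mikh}
X=\dot n+\sigma n\,,\qquad ds^2=(\ddot n^2-\sigma^2)d\tau^2+2\,d\tau d\sigma
\ee
solves the Nambu-Goto equations. It is the string that carries only waves leaving the quark. Each line of fixed $\tau$ is a light ray, which leaves $n$ at $\sigma=+\infty$ and reaches $-n$ at $\sigma=-\infty$. Rescaling $n$ and $d\tau$ together does not change the surface. The JK string is a special case.

We now evaluate~\eqref{master} ray by ray. For $T^{MN}$ equal to $-T_s$ times the projector on the worldsheet, its integrand is that of~\eqref{general}, with $dA=d\tau d\sigma$. Let $u,v$ be the $U,V$ components of $n$, and define
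\be
W=uV-vU\,,\qquad D=\partial_\sigma(UV)=uV+vU\,.
\ee
Then $W=u\dot v-v\dot u$ is constant along the ray. The equation $UV=c$ is quadratic in $\sigma$, and its two roots have $D=\pm\sqrt{W^2+4uvc}$.

These roots are real for $c=0$ and $c=1$. To see this when $uv<0$, normalize $uv=-1$. The other four components of $n$ then form a unit timelike vector, whose derivative is spacelike or zero. So $-1=\dot n^2\geq-\dot u\dot v=-W^2/4$.

The induced metric gives $|\nabla U|^2=U^2+u^2A_u$, where $A_u=2\ddot u/u-\dot u^2/u^2-\ddot n^2$, and likewise for $V$. On $UV=c$ we therefore have
\begin{align}
M=2c^2&+\tfrac14(A_u+A_v)(D^2+W^2)\nn\\
&+\tfrac12(A_u-A_v)DW\,.
\label{M}
\end{align}
Since $\epsilon=\sgn D$, integrating $\epsilon\,\delta(UV-c)$ over $\sigma$ weights each root by $1/D$.

Call the interval of $\tau$ during which the quark lies on the boundary of the last cell the \emph{window}. It consists of the events whose future light cones cut $\partial B$. A ray emitted after the window does not contribute. For a ray emitted before it, both roots count. Then $\sum1/D=0$, while $\sum M/D=(A_u-A_v)W$ is the same for $c=0$ and $c=1$. So \emph{rays emitted before the window do not contribute either}. This parallels the absence of broadening found for the radiated energy density~\cite{Athanasiou,Hatta}.

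To telescope~\eqref{master} we need a source that is absent at early times. We switch the string on with a function $w(\tau)$ that rises from $0$ to $1$ in a short, early interval on which $uv\neq0$. With $\gamma_{ab}$ the induced metric and $k=\partial_\sigma=\nabla\tau$, take the worldsheet stress tensor
\be
\label{switch}
T_s\big(-w\,\gamma^{ab}+\dot w\,\sigma\,k^ak^b\big)\,.
\ee
This is conserved in the bulk because $k$ is divergence free and tangent to affinely parametrized null geodesics of AdS. It is a smeared version of a string with finite endpoint momentum~\cite{FG}. We check below that this device reproduces the correct initial state.

The extra term in~\eqref{switch} is traceless. On $UV=c$ it gives $V^2T^{UU}+U^2T^{VV}=T_s\dot w\sigma(W^2+2uvc)$. Since $\sum\sigma/D=1/uv$, it contributes $\pi T_s\int\dot w\,d\tau=\sqrt\lambda/2$. The first term contributes nothing during the switching. This is~\eqref{general}. We have used the form~\eqref{mikh} only at early times, so~\eqref{general} holds whatever the string does later.

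When the string has the form~\eqref{mikh} throughout, we can go further. In the window normalize $uv=1$, set $\chi=\frac12\log(u/v)$, and call the resulting parameter $s$. It is proper time in the conformal frame $\mathbb{R}\times \mathrm{dS}_3$, where $\chi$ is the coordinate on $\mathbb{R}$ and $\partial_\chi$ generates the modular flow of $B$. In terms of the Minkowski values $u=zU$ and $v=zV$, the metric of this frame is the flat metric divided by $uv$.

Define a rapidity by $d\chi/ds=\sinh\zeta$, and let $\alpha$ be the quark's proper acceleration in this frame. Removing from $\ddot n$ its two components normal to $\mathbb{R}\times\mathrm{dS}_3$ gives $\alpha^2=\ddot n^2-\cosh^4\zeta+\sinh^4\zeta$. Therefore
\be
\nn
A_u+A_v=2(\sinh^2\zeta-\ddot n^2)=-2(\alpha^2+\cosh^2\zeta)\,.
\ee
Only the roots with $D>0$ lie to the past of $\Gamma$. They have $D=|W|=2\sinh|\zeta|$ for $c=0$ and $D=2\cosh\zeta$ for $c=1$. The last term of~\eqref{M} cancels between them. The window thus contributes
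\be
\label{worldline}
F[q]=\frac{\sqrt\lambda}{4}\int\frac{ds}{\cosh\zeta}
\Big[e^{-2|\zeta|}\big(\alpha^2+\cosh^2\zeta\big)-\frac13\Big].
\ee
At the ends of the window $uv$ has a simple zero in any smooth normalization. There $ds/d\tau$ and $\cosh\zeta$ grow as $(uv)^{-1/2}$, and $\alpha$ grows no faster. The integrand is bounded per unit $\tau$, and $F$ is finite.

We have compared the curves $UV=0$ and $UV=1$ at equal $\tau$, whereas~\eqref{general} cuts them off at equal $z\propto1/|\sigma|$. The difference is finite. Near a zero $\tau_*$ of $u$ the curves have $\sigma\simeq1/(\tau_*-\tau)$ and $M/D\simeq\sigma^2\dot uv$. At fixed $\sigma$, the cone is displaced from the horizon by $\Delta\tau\simeq1/(\sigma^2\dot uv)$. So each end at $\sigma=+\infty$ adds $-\sqrt\lambda/4$, and each end at $\sigma=-\infty$ adds $+\sqrt\lambda/4$. Zeros of $v$ behave in the same way.

For zeros before the window both ends are present and they cancel. At the two edges of the window only the ends at $\sigma=+\infty$ lie to the past of $\Gamma$. These cancel the constant in~\eqref{general}, and we conclude that
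\be
\label{SF}
S(B)=F[q]\,.
\ee

We can now justify~\eqref{switch}. After the switching, the field of the undisturbed string differs from the static ground state field by a normalizable vacuum perturbation. All normal modes of AdS have nonzero frequency~\cite{IW}, so its contribution to $S(B)$ averages to zero as $B$ is translated in global time. But this contribution is the difference between $F$ for a static worldline and the ground state entropy, and both are time independent. It therefore vanishes for every ball. By linearity it also drops out when the string is later disturbed. This completes the derivation of~\eqref{general} and~\eqref{SF}.

Suppose only the quark leaves its hyperbola. Its waves reach the anti-quark beyond the Poincar\'e patch, so~\eqref{SF} holds for every ball in Minkowski space. If both are disturbed, their waves first meet at some event on the worldsheet. Outside the causal future of that event, the stress tensor is the sum of the two solutions~\eqref{mikh} minus the undisturbed one. Whenever $\Gamma$ avoids this future,
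\be
\label{both}
S(B)=F[q]+F[\bar q]-F[q_0]\,,
\ee
where $q_0$ is the undisturbed worldline on $\mathbb{R}\times\mathbb{S}^3$. For all other balls one uses~\eqref{general}.

{\bf Consequences:}
In this section the anti-quark stays on its hyperbola. The motions we need are radial with respect to $B$, so $|\alpha|=|d\zeta/ds|$.

We begin with the horizon entropy. Let the quark move arbitrarily, and let the past tip of the causal diamond of $B$ approach its worldline. The window shrinks to a point. After rescaling, the worldline becomes a straight line at unit distance from this tip, and the other tip goes to infinity. Then $u=1-t^2$, $v=1$, $\tanh\zeta=-t$ and $|\alpha|=\cosh\zeta$. Hence
\be
\label{third}
S=\frac{\sqrt\lambda}{4}\int_{-1}^1dt\,\Big[\frac{2}{(1+|t|)^2}-\frac13\Big]=\frac{\sqrt\lambda}{3}\,.
\ee
Thus \emph{every causal diamond that begins on the quark's worldline has the entropy of the JK horizon}, no matter how much the quark has radiated. The Rindler wedge of JK is one such diamond. We have recovered their value without a thermal ensemble, which is a first check of~\eqref{worldline}. Entropies on light cones with their tip on a straight line defect were studied in~\cite{CST}.

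Next consider the undisturbed pair, cut by the midplane $x=0$ at time $t=b\gamma>0$. Set $b=1$, so that the quark is at $(t,x)=(\sinh\tau,\cosh\tau)$. With $L^2=uv=\gamma^2-1-2\gamma\sinh\tau$ we find $ds=d\tau/L$ and
\begin{gather}
\sinh|\zeta|=|1+\gamma\sinh\tau|/L\,,\quad \cosh\zeta=\gamma\cosh\tau/L\,,\nn\\
|\alpha|=\gamma(\gamma-\sinh\tau)/L\,.\nn
\end{gather}
Put $e^\tau=\tan\phi$ and $\gamma=\tan\omega$. The window is $0<\phi<\omega$, and its two halves contribute equally. So
\begin{align}
S&=\frac{\sqrt\lambda}{2}\int_{\omega/2}^{\omega}d\phi\,\Big[\gamma\tan^2(\omega-\phi)+\gamma\cot^2\phi-\frac{2}{3\gamma}\Big]\nn\\
&=\frac{\sqrt\lambda}{2}\Big[2\sqrt{1+\gamma^2}-1-\Big(\gamma+\frac{1}{3\gamma}\Big)\arctan\gamma\Big].
\label{time}
\end{align}
The EE between the two halves of space starts at $\sqrt\lambda/3$. At late times it grows as $(1-\pi/4)\sqrt\lambda\,t/b$, although the worldsheet horizon is stationary.

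Now cut the same pair at $t=0$ by the plane $x=\beta b$, with $\beta>0$. Sending the anti-quark to infinity gives a static quark at distance $\beta$ from the center of a unit ball. At time $-d$ define $m=(1-\beta^2+d^2)/2$ and $L^2=d^2-m^2$. Then $\cosh\zeta=\beta d/L$, $\sinh|\zeta|=|m-d^2|/L$ and $|\alpha|=\beta|m|/L$. The window is $|1-\beta|<d<1+\beta$. Per unit $d$, the integrand of~\eqref{worldline} is
\be
\nn
\frac{\sqrt\lambda}{4}\Big[\Big(\beta-\frac1{3\beta}\Big)\frac1d+\sum_\pm\frac{2\beta d_\pm}{(d-d_\pm)^2}\Big]\,,
\ee
with $d_\pm=\beta\sgn(1-\beta^2-d^2)\pm1$. Integrating,
\begin{align}
S=\frac{\sqrt\lambda}{2}\Big[&\frac{3\beta^2-1}{6\beta}\log\Big|\frac{1+\beta}{1-\beta}\Big|-1\nn\\
&+2\,\Theta(1-\beta)\sqrt{1-\beta^2}\,\Big].
\label{shift}
\end{align}
The range $\beta<1$ is the configuration treated by the replica method in~\cite{AG}. We claim no novelty there and have not compared the two expressions. The range $\beta>1$ was not solved in that work.

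This range provides a second check. For $\beta\gg1$, Eq.~\eqref{shift} gives $S\simeq2\sqrt\lambda/45\beta^4$. The first law of entanglement~\cite{Blanco} requires $S\simeq\frac{8\pi^2}{15}\langle T_{00}\rangle$ for a unit ball in a weak, nearly uniform energy density. The energy density of a static quark is $\sqrt\lambda/12\pi^2\beta^4$~\cite{Friess,LM}, and the two results agree.

Finally we ask whether the wormhole bounds the EE. Let $d\eta=\cosh\zeta\,ds$ be proper time in $\mathrm{dS}_3$, and let $p=\tanh|\zeta|$. Dropping $\alpha^2\geq0$ from~\eqref{worldline} gives
\be
\label{rate}
\frac{dF}{d\eta}\geq\frac{\sqrt\lambda}{4}\,P(p)\,,\qquad P(p)=\frac{1-p}{1+p}-\frac{1-p^2}{3}\,,
\ee
with equality exactly when $\alpha=0$. The function $P$ is negative for $\sqrt3-1<p<1$, and is smallest at $p(1+p)^2=3$. This minimum is a sharp limit on the rate at which forcing the quark can remove entanglement.

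Take the half-space $x>h>0$ at $t=0$. The window is the part of the worldline in the wedge $t<-|x-h|$, which contains the early part of the hyperbola. Shifts of $\chi$ and $\eta$ are the boosts and dilatations that fix the edge of this wedge.

Steer the quark along $x$ from its hyperbola to a constant value of $\zeta$, and hold that value for a time $\Delta\eta$. Then steer it into the wedge $x-h>|t|$ and keep it there. For different $\Delta\eta$ we use boosted and dilated copies of one final segment, so that its contribution does not change. It follows that
\be
S=\text{const}+\frac{\sqrt\lambda}{4}\,P(p)\,\Delta\eta\,.
\ee
Now $P(0)=2/3$ and $P(7/8)=-11/960$, so $S/\sqrt\lambda$ is \emph{unbounded both above and below}.

In all of these histories the quark stays in $x>|t|$. It is never in causal contact with the anti-quark, the plane separates the two, and the early worldsheet contains the JK bridge. A negative $S$ means less entanglement than in the vacuum, as also happens for moving mirrors~\cite{HLW}. The limit $N\to\infty$ is taken first.

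{\bf Discussion:}
We have found the $O(\sqrt\lambda)$ entanglement entropy of a holographic EPR pair for every ball and arbitrary motion, which answers the question raised in~\cite{CGP} for these regions. The identification of wormhole entropy with EE made by JK is exact well beyond uniform acceleration, provided the cut lies on a light cone from the quark. Other cuts also divide the field around the quark and its radiation. Equation~\eqref{worldline} measures this effect, which can have either sign and any size. The presence of a worldsheet wormhole therefore does not by itself constrain the EE across a given surface between the quarks.

Our results rest on the holographic entropy prescription, to first order in the backreaction of a classical string. They do not include the $\log N$ and $\log\lambda$ terms known for uniform acceleration~\cite{LM}. Once the waves from the two ends have collided, Eq.~\eqref{general} still holds, but one must solve for the string in order to evaluate it. As in~\cite{JK}, the quantity computed is a position-space EE, and we have not isolated a distillable entanglement between the quarks. Since~\eqref{master} applies to any conserved source, it can also be used for a pair that starts out bound and is pulled apart. One could then follow the entanglement while the wormhole forms.

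\end{document}
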